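\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcounter{results}[section]
\renewcommand{\theresults}{\thesection.\arabic{results}}
\theoremstyle{plain}
\newtheorem{theorem}[results]{Theorem}
\newtheorem{lemma}[results]{Lemma}
\newtheorem{proposition}[results]{Proposition}
\newtheorem{corollary}[results]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[results]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\prob}{\mathcal P}
\newcommand{\prbt}{\mathcal P_2(\R^d)}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
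\newcommand{\CE}{\mathsf{CE}}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfe}{\mathsf e}
\newcommand{\sfg}{\mathsf g}
\newcommand{\sfa}{\mathsf a}
\newcommand{\sfh}{\mathsf h}
\newcommand{\rmD}{\mathrm D}
\newcommand{\lin}[1]{\mathsf L_{#1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}
\newcommand{\heading}[1]{\medskip\noindent{\bfseries\itshape #1.}\ }
\newcommand{\step}[2]{\smallskip\noindent(#1) \emph{#2}}

\title[Limits of reversible particle systems]{Wasserstein Sobolev spaces and the macroscopic limits\\ of reversible Brownian particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all the limits, on the time scale $N$, of the empirical measure of $N$ Brownian particles in $\R^d$ which evolve in equilibrium under an arbitrary gradient interaction. They are exactly the images of reversible Markov processes whose carr\'e du champ is bounded by Otto's metric. Each of them is already attained by identical particles subject to a smooth external field and a smooth radial pair potential, both depending on $N$.

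In particular, for every probability measure $\mm$ on $\prbt$, the diffusion associated with the Wasserstein Sobolev space $H^{1,2}(\prbt,W_2,\mm)$ is such a limit. We characterize it as the unique fastest limit with equilibrium law $\mm$, and we show that it is approximated by the Langevin dynamics of the de Finetti mixtures of $\mm$.

The last result also holds on closed Riemannian manifolds, where it gives a particle approximation of Sturm's Wasserstein diffusion in every dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\mm$ be a Borel probability measure on the Wasserstein space $(\prbt,W_2)$. Fornasier, Savar\'e and Sodini \cite{FSS} proved that, whatever $\mm$ is, the Cheeger energy $\CE_\mm$ is a Dirichlet form and coincides with the $L^2$-relaxation of Otto's energy
\begin{equation}\label{eq:otto}
F\mapsto\int\|\rmD F\|^2\dd\mm,\qquad \|\rmD F\|^2(\mu):=\int_{\R^d}|\rmD F(\mu,x)|^2\dd\mu(x),
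\end{equation}
defined on cylinder functions. Every $\mm$ therefore carries a canonical reversible diffusion $\beta^\mm$, which we call its \emph{Brownian motion}. The same is true over a Riemannian manifold, and this family of processes contains the Wasserstein diffusion of von Renesse and Sturm \cite{vRS09}, its multidimensional version \cite{Sturm24}, and the Dirichlet--Ferguson diffusion \cite{DS22}.

The construction says little about what $\beta^\mm$ is. The relaxed energy and its generator are known only in special cases, and the identification of the process is regarded as the main difficulty of the theory \cite{DS24}. It is natural to ask whether $\beta^\mm$ describes the motion of a large system of particles, and what distinguishes it from the other processes that such systems can produce.

\heading{Brownian particles on the time scale $N$}
Consider the stationary solution of the Langevin system
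\begin{equation}\label{eq:langevin}
\mathrm dX^i_t=-\nabla_iH_N(X_t)\dd t+\sqrt2\dd B^i_t,\quad i=1,\dots,N,\qquad X_0\sim\rho_N\propto e^{-H_N}\dd x,
\end{equation}
and its accelerated empirical measure $\mu^N_t:=\frac1N\sum_i\delta_{X^i_{Nt}}$. This is the time scale on which the noise has a macroscopic effect: for every $N$ and every $H_N$, the carr\'e du champ of $F(\mu^N)$ is exactly $\|\rmD F\|^2$. The basic example is the Hamiltonian of identical particles with \emph{central forces},
\begin{equation}\label{eq:central}
H_N(x)=\sum_iU_N(x_i)+\sum_{i<j}v_N(|x_i-x_j|).
\end{equation}
In this case $\mu^N$ solves the Dean--Kawasaki equation \cite{Dean,Kawasaki}
\begin{equation}\label{eq:DK}
\partial_t\mu=N\Delta\mu+N\nabla\cdot\big(\mu\nabla(U_N+Nv_N*\mu)\big)+\sqrt2\,\nabla\cdot(\sqrt\mu\,\xi).
\end{equation}
For smooth bounded potentials, \eqref{eq:DK} has no solutions other than empirical measures of $N$ particles \cite{KLR}. As $N\to\infty$ its noise is unchanged while its drift diverges, so that the equation does not reveal what the limits may be.

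A few limits are known. Andres and von Renesse \cite{AvR} approximated the Wasserstein diffusion on $[0,1]$ under a hypothesis of Markov uniqueness. Sturm \cite{Sturm14} obtained an unconditional result with a different system, using the isometry between $\prob([0,1])$ and a convex subset of a Hilbert space, which has no counterpart in higher dimension. Bertini, Giacomin and Poquet \cite{BGP} showed that mean-field plane rotators give a Brownian motion on a circle of densities. In other regimes, Dello Schiavo \cite{DS24} identified $\beta^\mm$, for a class of $\mm$ concentrated on purely atomic measures, with an infinite system of independent particles of unequal masses, and \cite{ADZ} derives the atomic solutions of the Dean--Kawasaki equation from lattice systems with a fixed number of particles. To our knowledge there is no approximation result for a general $\mm$ or for the process of \cite{Sturm24}, and no description of the possible limits.

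\heading{The classification of the limits}
Let $Y$ be a stationary reversible Markov process on an arbitrary Polish space $Z$, with carr\'e du champ $\Gamma$. We call a map $\Psi:Z\to\prbt$ \emph{short} if
\begin{equation}\label{eq:short-intro}
\Gamma(F\circ\Psi)\le\|\rmD F\|^2\circ\Psi\quad\text{for every cylinder function }F.
\end{equation}
Our main result, Theorem \ref{thm:main}, states that in every dimension $d\ge1$ the following four classes of $\prbt$-valued processes coincide:
\begin{enumerate}[(a)]
\item the limits of $\mu^N$ for arbitrary interactions, possibly singular and not symmetric;
\item the limits of $\mu^N$ for smooth central forces \eqref{eq:central};
\item the limits of Brownian motions $\beta^{\mm_n}$;
\item the images $\Psi(Y)$ of reversible Markov processes under short maps.
\end{enumerate}
Thus reversibility and the bound \eqref{eq:short-intro} are the only constraints which survive in the limit, and many-body interactions produce nothing that central forces cannot. In particular every $\beta^\mm$ is a limit of stationary solutions of \eqref{eq:DK}. The potentials that we construct depend strongly on $N$. The theorem concerns equilibrium dynamics, gives no rate, and does not single out the limit of a prescribed mean-field model.

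\heading{The Cheeger energy from the microscopic point of view}
Among all the limits with equilibrium law $\mm$, the process $\beta^\mm$ is the unique one which minimizes the time-integrated autocorrelation of every observable (Theorem \ref{thm:fastest}). The difference between \eqref{eq:otto} and its relaxation is therefore the part of the noise which \emph{every} reversible particle approximation must lose.

This optimal limit is attained by a canonical system. Take an infinite exchangeable sequence with de Finetti measure $\mm$, and let
\begin{equation}\label{eq:finetti-intro}
\rho_N=\int\mu^{\otimes N}\dd\mm(\mu)
\end{equation}
be the law of its first $N$ terms, possibly smoothed at a vanishing scale. Then $\mu^N$ converges to $\beta^\mm$, with no assumption on $\mm$ (Theorem \ref{thm:finetti}). The result also holds on closed manifolds, where it applies to the process of \cite{Sturm24} and can be supplemented by the convergence of the spectral gaps.

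\heading{Methods and related work}
Our limit theorems are instances of Mosco convergence on varying spaces \cite{Mosco,KS}. In infinite dimension the lower bound is the delicate half of such a convergence; see \cite{GW,GOS} for recent results in other settings. Here it always comes from a Markov kernel which maps the macroscopic state to the microscopic one and contracts the energy. The passage from Wasserstein contraction to a gradient bound is the easy half of Kuwada's duality \cite{Kuwada}, and the averages $\int f\dd\mu^{\otimes N}$ are a familiar tool in mean-field control \cite{DDJ}.

The classification is in the spirit of the theorem of Camar-Eddine and Seppecher \cite{CS} on the closure of the diffusion functionals in a Euclidean domain. In our problem the strength of the noise cannot be chosen, and this is the origin of \eqref{eq:short-intro}. We obtain (d) from (a) by a compactification of Ray--Knight type. To obtain (c) from (d), we store the missing part of the metric in a few light atoms by means of Nash's embedding theorem \cite{Nash}. To obtain (b) from (c), we let $o(N)$ particles generate the required many-body interaction among the others. The use of auxiliary variables for this purpose goes back to the Hubbard--Stratonovich transformation, and underlies the universality results for spin systems of \cite{DC}. For identical particles with a radial potential, the new point is that the range of a distance can be used to tell the particles' roles apart.

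\heading{Plan of the paper}
\textbf{Section \ref{sec:abstract}} contains the abstract tightness and convergence results. In \textbf{Section \ref{sec:wass}} we prove a criterion for the convergence of particle systems, apply it to \eqref{eq:finetti-intro}, and prepare some finite dimensional approximations of $\prbt$. The classification is stated and proved in \textbf{Section \ref{sec:main}}. \textbf{Section \ref{sec:extremal}} deals with the extremality of $\beta^\mm$ and with examples, and \textbf{Section \ref{sec:manifolds}} with closed manifolds.

\section{Reversible processes and contractive kernels}\label{sec:abstract}

\subsection{Dirichlet structures and Cheeger energies}
\begin{definition}[Dirichlet structure]
A \emph{Dirichlet structure} $(Z,\nn,\cE)$ consists of a Polish space $Z$, a Borel probability measure $\nn$, and a densely defined symmetric Dirichlet form $\cE$ on $L^2(\nn)$ with $\cE(1)=0$. We set $\cE=+\infty$ outside its domain $D(\cE)$. Neither regularity nor locality is required.
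\end{definition}
The semigroup $(P_t)$ of $\cE$ defines a stationary reversible Markov process $Y$ by
\begin{equation}\label{eq:fdd}
\E\prod_{i=0}^kf_i(Y_{t_i})=\int f_0\,P_{t_1-t_0}\big(f_1P_{t_2-t_1}(f_2\cdots)\big)\dd\nn,\qquad t_0<\dots<t_k.
\end{equation}
Write $\Delta_tf:=f(Y_t)-f(Y_0)$. Then $\frac1{2t}\E(\Delta_tf)^2\uparrow\cE(f)$ as $t\downarrow0$, and for $f,g\in D(\cE)\cap L^\infty$
\begin{equation}\label{eq:gamma}
\lim_{t\downarrow0}\frac1{2t}\E\big[g(Y_0)(\Delta_tf)^2\big]=\cE(f,fg)-\tfrac12\cE(f^2,g).
\end{equation}
We write $\Gamma(f)\le\gamma$ if $f\in D(\cE)\cap L^\infty$ and \eqref{eq:gamma} is at most $\int g\gamma\dd\nn$ for every nonnegative $g\in D(\cE)\cap L^\infty$.

Let now $(X,\sfd)$ be a complete separable metric space with a Borel probability measure $\mm$. The asymptotic Lipschitz constant $\lip f(x):=\limsup_{y,z\to x,\,y\ne z}|f(y)-f(z)|/\sfd(y,z)$ is upper semicontinuous, and the Cheeger energy is
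\begin{equation}\label{eq:CE}
\CE_\mm(f):=\inf\Big\{\liminf_{n\to\infty}\int(\lip f_n)^2\dd\mm:\ f_n\in\Lip_b(X),\ f_n\to f\text{ in }L^2(\mm)\Big\}.
\end{equation}
The space is called \emph{Hilbertian} if $\CE_\mm$ is quadratic. We will use the following known facts.

\begin{theorem}\label{thm:known}\
\begin{enumerate}[\rm(1)]
\item If $(X,\sfd,\mm)$ is Hilbertian, then $(X,\mm,\CE_\mm)$ is a Dirichlet structure, the form is strongly local and quasi-regular, and $\Gamma(f)\le(\lip f)^2$ for $f\in\Lip_b(X)$. In particular $Y$ has a version with continuous paths.
\item (Lyons--Zheng decomposition) In this case, for $f\in\Lip_b(X)$ there is a continuous martingale $M$ with $M_0=0$ such that
\begin{equation}\label{eq:LZ}
\Delta_tf=\tfrac12\big(M_t-M_t\circ\mathsf r_t\big),\qquad\mathrm d\langle M\rangle_s\le2(\lip f)^2(Y_s)\dd s,
\end{equation}
where $\mathsf r_t$ is the time reversal of $[0,t]$, which preserves the law of $Y$.
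\item Let $S\subset X$ be closed with $\mm(S)=1$, and let $f,g$ be bounded Borel functions on $S$, $g\ge0$. If $|f(\gamma_1)-f(\gamma_0)|\le\int_\gamma g$ for every Lipschitz curve $\gamma:[0,1]\to S$, then $\CE_\mm(f)\le\int g^2\dd\mm$.
\end{enumerate}
\end{theorem}
For (1) see \cite[Section 4.3, Lemma 6.7]{AGS14} and \cite[Remark 2.19]{FSS}, for (2) see \cite{LZ} and \cite[Section 6.7]{CF}, and for (3) see \cite[Theorem 2.22]{FSS}. By It\^o's formula, \eqref{eq:LZ} yields
\begin{equation}\label{eq:fourth}
\E(\Delta_tf)^4\le\E M_t^4\le12\Lip(f)^4\,t^2.
\end{equation}

\begin{lemma}[Tightness]\label{le:tight}
Let $(X_n,\sfd_n,\mm_n)$ be Hilbertian, with processes $Y^n$, and let $\Psi_n$ be $1$-Lipschitz maps from $X_n$ to a complete separable metric space $(S,\sfd)$. If the measures $(\Psi_n)_\sharp\mm_n$ are tight, then the processes $\xi^n:=\Psi_n(Y^n)$ are tight in $C([0,\infty);S)$.
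\end{lemma}
\begin{proof}
By truncation, \eqref{eq:fourth} applies to $F\circ\Psi_n$ for every $1$-Lipschitz $F:S\to\R$. Kolmogorov's criterion then controls the modulus of continuity of $F(\xi^n)$ uniformly in $n$, and gives $\E\sup_{t\le h}|F(\xi^n_t)-F(\xi^n_0)|^4\le Ch^2$ with a universal $C$.

Fix $T,\eps,\eta>0$. Choose $m\in\N$ with $mC(T/m)^2\eps^{-4}\le\eta$, and a finite set $A\subset S$ with $m\,\mathbb P(\sfd(\xi^n_0,A)>\eps)\le\eta$ for every $n$. We apply the previous bound to $F=\sfd(\cdot,A)$ on $m$ consecutive intervals of length $T/m$. With probability at least $1-2\eta$ we get $\sfd(\xi^n_t,A)\le2\eps$ for all $t\le T$, and then
\[
\sfd(\xi^n_s,\xi^n_t)\le4\eps+\max_{a\in A}|\sfd(\xi^n_t,a)-\sfd(\xi^n_s,a)|\qquad\text{for }s,t\le T.
\]
This controls the modulus of continuity of $\xi^n$. Since the marginals are tight, the Arzel\`a--Ascoli Theorem concludes the proof.
\end{proof}

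\subsection{A convergence result}
Let $(Z,\nn,\cE)$ and $(Z_n,\nn_n,\cE_n)$ be Dirichlet structures and let $K_n$ be Markov kernels from $Z$ to $Z_n$. We set $K_nf(z):=\int f(z')K_n(z,\mathrm dz')$, we denote by $\nn\otimes K_n$ the measure $\nn(\mathrm dz)K_n(z,\mathrm dz')$, and by $\nn K_n$ its second marginal. For maps $\Psi_n$ on $Z_n$ and $\Psi$ on $Z$ with values in a separable metric space, $\Psi_n\rightsquigarrow\Psi$ means that $\sfd(\Psi_n(z'),\Psi(z))\to0$ in probability under $\nn\otimes K_n$.

\begin{lemma}\label{le:mosco}
Suppose that there are constants $c_n\downarrow1$ such that
\begin{enumerate}[\rm(K1)]
\item $\nn K_n\le c_n\nn_n$;
\item $\cE(K_nf)\le c_n\cE_n(f)$ for every $f\in L^2(\nn_n)$;
\item for every $f\in D(\cE)$ and $\eps>0$ there are a bounded $f'$ with $\|f'-f\|_{L^2}\le\eps$ and a uniformly bounded sequence $f_n\rightsquigarrow f'$ with $\limsup_n\cE_n(f_n)\le\cE(f)+\eps$.
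\end{enumerate}
If $\Psi_n\rightsquigarrow\Psi$, then the finite dimensional distributions of $\Psi_n(Y^n)$ converge to those of $\Psi(Y)$.
\end{lemma}
\begin{proof}
By (K1) the measure
\[
\pi_n:=c_n^{-1}\,\nn\otimes K_n+\nn\otimes\big(\nn_n-c_n^{-1}\nn K_n\big)
\]
is a coupling of $\nn$ and $\nn_n$. We write $g_n\to g$ if $\|g_n(z')-g(z)\|_{L^2(\pi_n)}\to0$. For uniformly bounded functions this is equivalent to $g_n\rightsquigarrow g$. The conditional expectation $\Pi_n:L^2(\nn_n)\to L^2(\nn)$ induced by $\pi_n$ has the form $\Pi_nf=c_n^{-1}K_nf+\text{const}$, so that $\cE(\Pi_nf)\le\cE_n(f)$ by (K2).

Let $g_n\to g$ and let $R_n,R$ be the $1$-resolvents. Then $u_n:=R_ng_n$ minimizes $I_n(u):=\cE_n(u)+\|u\|^2-2\langle u,g_n\rangle$, and $u:=Rg$ minimizes the analogous functional $I$. We have
\[
I(u)\le I(\Pi_nu_n)\le I_n(u_n)+2\|u_n\|\,\|g_n-g\|_{L^2(\pi_n)}=I_n(u_n)+o(1).
\]
By (K3) and a diagonal argument there are $v_n\to u$ with $\limsup_nI_n(v_n)\le I(u)$. Hence $\|v_n-u_n\|^2\le I_n(v_n)-I_n(u_n)\to0$, that is, $R_ng_n\to Rg$.

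The same convergence holds for polynomials in the resolvents. Since $P_t$ is obtained by applying to $R$ the function $r\mapsto e^{t-t/r}$, which is continuous on $[0,1]$, we get $P^n_tg_n\to P_tg$. Products of uniformly bounded convergent sequences converge, so we can pass to the limit in \eqref{eq:fdd} for the functions $F_i\circ\Psi_n$, with $F_i$ bounded and Lipschitz.
\end{proof}

For Cheeger energies, (K2) follows from a purely metric condition.

\begin{lemma}[Lipschitz kernels]\label{le:kernel}
Let $(X,\sfd,\mm)$ and $(X',\sfd',\mm')$ be complete separable metric spaces with probability measures. If $K:X\to(\prob_2(X'),W_2)$ is $c$-Lipschitz and $\mm K\le c\,\mm'$, then $\CE_\mm(Kf)\le c^3\CE_{\mm'}(f)$ for every $f\in L^2(\mm')$.
\end{lemma}
\begin{proof}
Let $f\in\Lip_b(X')$. The function $q(y,z):=|f(y)-f(z)|/\sfd'(y,z)$, extended by $q(y,y):=\lip f(y)$, is bounded and upper semicontinuous. If $\gamma$ is an optimal plan between $K(x_1)$ and $K(x_2)$, then
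\[
|Kf(x_1)-Kf(x_2)|\le\int q\,\sfd'\dd\gamma\le c\,\sfd(x_1,x_2)\Big(\int q^2\dd\gamma\Big)^{1/2}.
\]
As $x_1,x_2\to x$, the plan $\gamma$ converges narrowly to the diagonal coupling of $K(x)$. Thus $(\lip Kf)^2\le c^2K\big((\lip f)^2\big)$ and $\CE_\mm(Kf)\le c^3\int(\lip f)^2\dd\mm'$. Since $K:L^2(\mm')\to L^2(\mm)$ is bounded and $\CE_\mm$ is lower semicontinuous, \eqref{eq:CE} gives the result.
\end{proof}

\section{Wasserstein spaces and particle systems}\label{sec:wass}

\subsection{Brownian motions and empirical processes}
For $\phi\in C^1_b(\R^d)$ (bounded, with bounded gradient) let $\lin\phi(\mu):=\int\phi\dd\mu$. A \emph{cylinder function} has the form $F=\psi(\lin{\phi_1},\dots,\lin{\phi_k})$ with $\psi\in C^1(\R^k)$. Its differential is $\rmD F(\mu,x):=\sum_i\partial_i\psi\,\nabla\phi_i(x)$, and the function $\|\rmD F\|$ of \eqref{eq:otto} is bounded and continuous.

\begin{theorem}[{\cite[Proposition 4.9, Theorem 4.10]{FSS}}]\label{thm:FSS}
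Cylinder functions are Lipschitz, with $\lip F=\|\rmD F\|$. For every $\mm$ the space $(\prbt,W_2,\mm)$ is Hilbertian, and the infimum in \eqref{eq:CE} can be restricted to sequences of cylinder functions.
\end{theorem}
The \emph{Brownian motion} $\beta^\mm$ is the stationary continuous process associated with $\CE_\mm$.

We endow $(\R^d)^N$ with the distance $\sfd_N^2(x,y):=\frac1N\sum_i|x_i-y_i|^2$, for which the map
\[
\sfe_N:(\R^d)^N\to\prbt,\qquad\sfe_N(x):=\frac1N\sum_{i=1}^N\delta_{x_i},
\]
is $1$-Lipschitz. Every Borel probability measure $\rho$ makes $((\R^d)^N,\sfd_N)$ Hilbertian \cite[Corollary 2.20]{FSS}. If $Y$ is the corresponding process, we call $\mu^\rho:=\sfe_N(Y)$ the \emph{empirical process} of $\rho$. When $\rho\propto e^{-H}\dd x$ with $H$ smooth, $\CE_\rho$ is the closure of $N\int|\nabla f|^2\dd\rho$ on $C^\infty_c$, and $\mu^\rho$ is the process $\mu^N$ obtained from \eqref{eq:langevin}.

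We say that $\rho$ is \emph{central} if $H$ has the form \eqref{eq:central}, where $v\in C^\infty_c((0,\infty))$, $U\in C^\infty(\R^d)$, and $U$ is a positive multiple of $|x|^2$ outside a compact set. Convergence in law always refers to $C([0,\infty);\prbt)$.

\subsection{A criterion and the de Finetti systems}
\begin{theorem}\label{thm:criterion}
Let $\mm$ and $\rho_N$ be Borel probability measures on $\prbt$ and on $(\R^d)^N$. Suppose that there are constants $c_N\downarrow1$ and $c_N$-Lipschitz maps $K_N:\prbt\to\prob_2((\R^d)^N,\sfd_N)$ such that
\begin{equation}\label{eq:criterion}
\mm K_N\le c_N\rho_N,\qquad W_2(\sfe_N(x),\mu)\to0\ \text{ in probability under }\mm(\mathrm d\mu)K_N(\mu,\mathrm dx).
\end{equation}
Then $\mu^{\rho_N}$ converges in law to $\beta^\mm$.
\end{theorem}
\begin{proof}
Conditions (K1) and (K2) hold with the constants $c_N^3$ by Lemma \ref{le:kernel}. By \eqref{eq:criterion}, $(\sfe_N)_\sharp\rho_N\to\mm$ narrowly. If $F\in\Lip_b(\prbt)$, then $F\circ\sfe_N\rightsquigarrow F$ and, $\lip F$ being bounded and upper semicontinuous,
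\begin{equation}\label{eq:recovery}
\limsup_{N\to\infty}\CE_{\rho_N}(F\circ\sfe_N)\le\limsup_{N\to\infty}\int(\lip F)^2\circ\sfe_N\dd\rho_N\le\int(\lip F)^2\dd\mm.
\end{equation}
Thus (K3) follows from \eqref{eq:CE}. We conclude by Lemmas \ref{le:mosco} and \ref{le:tight}.
\end{proof}

Let $\sfh_\eps$ be the heat semigroup acting on measures, with $\sfh_0$ the identity.

\begin{theorem}[De Finetti systems]\label{thm:finetti}
Let $\mm$ be any Borel probability measure on $\prbt$, let $\eps_N\ge0$ tend to $0$, and set
\begin{equation}\label{eq:finetti}
\rho_N:=\int(\sfh_{\eps_N}\mu)^{\otimes N}\dd\mm(\mu).
\end{equation}
Then $\mu^{\rho_N}$ converges in law to $\beta^\mm$.
\end{theorem}
\begin{proof}
Set $K_N(\mu):=(\sfh_{\eps_N}\mu)^{\otimes N}$. Taking powers of an optimal plan shows that $\mu\mapsto\mu^{\otimes N}$ is $1$-Lipschitz, and $\sfh_\eps$ is $1$-Lipschitz as well. The $W_2$-distance between $K_N(\mu)$ and $\mu^{\otimes N}$ is at most $W_2(\sfh_{\eps_N}\mu,\mu)$, which tends to $0$. The second condition in \eqref{eq:criterion} then follows from the law of large numbers in $\prbt$, and the first one is an equality with $c_N=1$.
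\end{proof}
If $\eps_N>0$ the density of $\rho_N$ is smooth and positive, so that the particles solve the classical system \eqref{eq:langevin}. The force on the $i$-th particle is the conditional expectation of $\nabla\log(\sfh_{\eps_N}\mu)(x_i)$ given $x_1,\dots,x_N$.

\subsection{Finite dimensional families of densities}\label{subsec:finite}
Let $Q:=[-R,R]^d$ with $R\ge1$. If $p$ is a continuous, strictly positive probability density on $Q$ and $\sigma\in C(Q)$ has mean zero, Otto's metric is the quadratic form
\begin{equation}\label{eq:g}
\sfg_p(\sigma):=\sup_{\phi\in C^1_b(\R^d)}\Big\{2\int_Q\phi\,\sigma\dd x-\int_Q|\nabla\phi|^2p\dd x\Big\}=\int_Q|\nabla\phi_{p,\sigma}|^2p\dd x.
\end{equation}
Here $\phi_{p,\sigma}\in H^1(Q)/\R$ is the weak solution of $-\nabla\cdot(p\nabla\phi)=\sigma$ with Neumann conditions. The Neumann operator is invertible and depends linearly on $p$, so $\sfg$ is smooth in $p$. It is positive definite and satisfies
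\begin{equation}\label{eq:g-bounds}
\sfg_p(\sigma)\le\frac{C_Q}{\min p}\|\sigma\|_\infty^2,\qquad\sfg_{p'}\le c\,\sfg_p\quad\text{if }p\le c\,p'.
\end{equation}

\begin{lemma}\label{le:speed}
Let $(p_t)_{t\in[0,1]}$ be a curve of strictly positive probability densities which is Lipschitz and a.e.\ differentiable in $C(Q)$. Let $\xi_1,\dots,\xi_q$ be Lipschitz curves in pairwise disjoint compact subsets of $\R^d\setminus Q$, and let $\vartheta\in[0,1)$. Then $\mu_t:=(1-\vartheta)p_t\dd x+\frac\vartheta q\sum_j\delta_{\xi_j(t)}$ is Lipschitz in $\prbt$, with metric speed
\[
|\dot\mu_t|^2=(1-\vartheta)\,\sfg_{p_t}(\dot p_t)+\frac\vartheta q\sum_j|\dot\xi_j(t)|^2\quad\text{for a.e.\ }t.
\]
\end{lemma}
\begin{proof}
The vector field equal to $\nabla\phi_{p_t,\dot p_t}$ on $Q$ and to $\dot\xi_j(t)$ at $\xi_j(t)$ solves the continuity equation for $\mu_t$. It belongs to the $L^2(\mu_t)$-closure of the gradients of test functions, so its norm is the metric speed by \cite[Theorem 8.3.1, Proposition 8.4.5]{AGS08}.
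\end{proof}

We now construct a contraction of $\prbt$ with finite dimensional range. Let $\mathsf f:\R^d\to Q$ be the folding map, which is the identity on $Q$ and is invariant under the reflections in the faces of $Q$. It is $1$-Lipschitz and $4R$-periodic. Let $\zeta$ be a random vector in $[-2R,2R]^d$ with $\E|\zeta|^2\le1/R$, whose density is a strictly positive $4R$-periodic trigonometric polynomial (a Fej\'er kernel mixed with a small constant). We set
\begin{equation}\label{eq:T}
T_R\mu:=\text{the law of }\mathsf f(x+\zeta),\qquad\text{where $x\sim\mu$ is independent of }\zeta.
\end{equation}
The map $T_R$ is $1$-Lipschitz. Since $|\mathsf f(x)-x|\le2|x|\mathbf 1_{\R^d\setminus Q}(x)$, we have $T_R\mu\to\mu$ in $\prbt$ as $R\to\infty$. Moreover $\lin\phi\circ T_R=\lin{\phi'}$, where $\phi'(x)=\E\phi(\mathsf f(x+\zeta))$ is a trigonometric polynomial. Hence, for every cylinder function $F$,
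\begin{equation}\label{eq:T-cyl}
F\circ T_R\text{ is a cylinder function},\qquad\|\rmD(F\circ T_R)\|\le\|\rmD F\|\circ T_R.
\end{equation}

The density of $T_R\mu$ on $Q$ is a trigonometric polynomial whose degree is bounded, and whose minimum is bounded away from $0$, independently of $\mu$. Let $\cO$ be the set of the strictly positive probability densities on $Q$ which are trigonometric polynomials of at most that degree. We identify $\cO$ with an open convex subset of some $\R^k$ by means of affine coordinates $\lin{\phi_1},\dots,\lin{\phi_k}$. The range of $T_R$ is contained in a compact convex set $\cK\subset\cO$, and \eqref{eq:g} is a smooth Riemannian metric on $\cO$. If $\xi_\phi\in\R^k$ is the differential of the affine function $\lin\phi|_\cO$, Legendre duality gives the dual metric
\begin{equation}\label{eq:dual}
\sfg_p^{-1}(\xi)=\inf\Big\{\int_Q|\nabla\phi|^2p\dd x:\ \xi_\phi=\xi\Big\}.
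\end{equation}

The next lemma replaces $\cK$ by an exponential family whose statistics can be produced by a radial potential. We put $r_0:=\operatorname{diam}Q$ and $z_0:=0$.

\begin{lemma}\label{le:exponential}
For every $R\ge1$ and $\delta>0$ there are $m,J\in\N$, points $z_1,\dots,z_J\in\R^d$, a bounded Lipschitz map $\sfa:\prbt\to\R^J$ and $r>0$ with the following properties.
\begin{enumerate}[\rm(1)]
\item The distances $|z_j-z_l|$, $0\le j<l\le J$, differ from each other and from $0$ by more than $3r_0$. The same holds for the first coordinates $z^1_1,\dots,z^1_J$.
\item For $a\in\R^J$ define
\begin{equation}\label{eq:family}
\psi_j(x):=\partial_1|x-z_j|^{2m},\qquad\Lambda(a):=\log\int_Qe^{a\cdot\psi}\dd x,\qquad\nu_a:=e^{a\cdot\psi-\Lambda(a)}\mathbf 1_Q\dd x.
\end{equation}
If $|\zeta|\le r$, the map $\mu\mapsto\nu_{\sfa(\mu)+\zeta}$ is $(1+\delta)$-Lipschitz and $W_2(\nu_{\sfa(\mu)+\zeta},T_R\mu)\le\delta$.
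\end{enumerate}
\end{lemma}
\begin{proof}
Let $P(p,x)$ be a polynomial which is close to $\log p(x)$, together with its first derivatives, on $\cK\times Q$. Take $m$ larger than its degree, and let $E$ be the linear span of the polynomials $|x-z|^{2m}$, $z\in\R^d$.

The space $E$ is finite dimensional and translation invariant, hence closed under differentiation. It contains all the polynomials of degree at most $m$, by the following classical argument. We have $|x|^{2m}=c\,\E(\xi\cdot x)^{2m}$ for a standard Gaussian vector $\xi$. If $u\neq0$ is homogeneous of degree $m$, then $u(\partial)^2|x|^{2m}=c\,(2m)!\,\E u(\xi)^2>0$. So $u\mapsto u(\partial)|x|^{2m}$ is injective, hence surjective, on the homogeneous polynomials of degree $m$. Further derivatives give the lower degrees.

Choose $z_1,\dots,z_J$ such that the polynomials $|x-z_j|^{2m}$ form a basis of $E$. This condition is open and is preserved by a common dilation of the points. A generic perturbation followed by a large dilation therefore gives (1). The span of the $\psi_j$ contains the polynomials of degree less than $m$, so $P(p,x)=a(p)\cdot\psi(x)$ for a polynomial map $a$. We set $\sfa:=a\circ T_R$, which is bounded and Lipschitz because the coordinates of $T_R$ are cylinder functions.

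If $P$ is close enough to $\log p$ and $r$ is small, the maps $\Phi_\zeta(p):=\nu_{a(p)+\zeta}$, $|\zeta|\le r$, are as $C^1$-close as we wish to the inclusion $\cK\to C(Q)$. By \eqref{eq:g-bounds} and the equivalence of norms on $\R^k$, we can thus obtain
\[
W_2(\Phi_\zeta(p),p)\le\delta,\qquad\sfg_{\Phi_\zeta(p)}\big(\mathrm d\Phi_\zeta(p)\sigma\big)\le(1+\delta)^2\sfg_p(\sigma)\quad\text{for }p\in\cK,\ \sigma\in\R^k.
\]
If $\mu_t$ is a geodesic, $p_t:=T_R\mu_t$ is a Lipschitz curve in $\cK$. Applying Lemma \ref{le:speed} with $\vartheta=0$ to $p_t$ and to $\Phi_\zeta(p_t)$, we see that the latter has speed at most $(1+\delta)W_2(\mu_0,\mu_1)$. This proves (2).
\end{proof}

\section{The limits of reversible particle systems}\label{sec:main}

\subsection{Short maps and the classification}
\begin{definition}[Short map]
Let $(Z,\nn,\cE)$ be a Dirichlet structure. A Borel map $\Psi:Z\to\prbt$ is \emph{short} if $\Gamma(F\circ\Psi)\le\|\rmD F\|^2\circ\Psi$ for every cylinder function $F$.
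\end{definition}

\begin{theorem}\label{thm:main}
Let $d\ge1$ and let $\mu=(\mu_t)_{t\ge0}$ be a process with continuous paths in $\prbt$. The following properties are equivalent.
\begin{enumerate}[\rm(a)]
\item There are integers $N_j$ and Borel probability measures $\rho_j$ on $(\R^d)^{N_j}$ such that the finite dimensional distributions of $\mu^{\rho_j}$ converge to those of $\mu$.
\item There are central measures $\rho_N$ on $(\R^d)^N$, $N\ge2$, such that $\mu^{\rho_N}\to\mu$ in law.
\item There are Borel probability measures $\mm_n$ on $\prbt$ such that $\beta^{\mm_n}\to\mu$ in law.
\item There are a Dirichlet structure, with process $Y$, and a short map $\Psi$ such that $\mu$ and $\Psi(Y)$ have the same finite dimensional distributions.
\end{enumerate}
\end{theorem}
The implication (b)$\Rightarrow$(a) is obvious. The next three subsections prove (a)$\Rightarrow$(d), (d)$\Rightarrow$(c) and (c)$\Rightarrow$(b). We will use that convergence in law is metrizable, so that diagonal arguments are allowed.

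\subsection{Every limit is a short image}
\begin{proposition}
Property {\rm(a)} implies {\rm(d)}.
\end{proposition}
\begin{proof}
We denote by $\cE_j,P^j_t,Y^j,\sfe_j$ the form, semigroup, process and empirical map of the $j$-th system.

\step1{The state space.} Fix a countable family $\mathcal C$ of cylinder functions which contains $1$ and separates the points of $\prbt$. Let $\mathcal T$ be the countable set of the formal expressions obtained from $\mathcal C$ by sums, products, multiplication by rationals, and application of symbols $P_t$, $t\in\mathbb Q_{>0}$. Interpreting $F\in\mathcal C$ as $F\circ\sfe_j$ and $P_t$ as $P^j_t$, each $\tau\in\mathcal T$ defines a function $\tau_j$ on $(\R^d)^{N_j}$. By induction on the expression,
\[
\|\tau_j\|_\infty+\cE_j(\tau_j)\le C_\tau\quad\text{with $C_\tau$ independent of }j.
\]
The maps $\Xi_j:=(\sfe_j,(\tau_j)_{\tau\in\mathcal T})$ take values in $Z:=\prbt\times\prod_\tau[-C_\tau,C_\tau]$ and their laws are tight. Along a subsequence these converge to a measure $\nn$. Let $\Psi$ and $\hat\tau$ be the coordinate maps of $Z$.

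The relations $\hat F=F\circ\Psi$ for $F\in\mathcal C$, $\widehat{\sigma\tau}=\hat\sigma\hat\tau$, and their linear analogues define closed sets, so they hold $\nn$-a.e. Hence $\mathcal A:=\{\hat\tau:\tau\in\mathcal T\}$ is a unital $\mathbb Q$-algebra of bounded functions which generates the Borel $\sigma$-algebra up to null sets. It is dense in $L^4(\nn)$, and therefore the squares of its elements are dense in the positive cone of $L^2(\nn)$.

\step2{The semigroup.} Set $P_t\hat\tau:=\widehat{P_t\tau}$. Passing to the limit in the corresponding properties of $P^j_t$, we see that the $P_t$ are well defined on $\mathcal A$ and extend to symmetric linear contractions of $L^2(\nn)$ which satisfy the semigroup law and
\[
P_t1=1,\qquad\langle\hat\sigma^2,P_t\hat\tau^2\rangle\ge0,\qquad\tfrac12\|\hat\tau-P_t\hat\tau\|^2\le\langle\hat\tau,\hat\tau-P_t\hat\tau\rangle\le C_\tau t.
\]
They thus extend to a strongly continuous Markov semigroup indexed by $t\ge0$. Let $(Z,\nn,\cE)$ be its Dirichlet structure and $Y$ its process.

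For rational times and $f_i\in\mathcal A$, the integrand in \eqref{eq:fdd} is again an element of $\mathcal A$. By tightness and the density of $\mathcal A$, the finite dimensional distributions of $\Xi_j(Y^j)$ at rational times converge to those of $Y$. So $\Psi(Y)$ and $\mu$ have the same distributions at rational times, and at all times by continuity in probability.

\step3{$\Psi$ is short.} Fix any cylinder function $F$ and $\tau\in\mathcal T$, and put $f_j:=F\circ\sfe_j$, $\gamma_j:=\|\rmD F\|^2\circ\sfe_j$, $g_j:=\tau_j^2$. We have $(\lip f_j)^2\le\gamma_j$ and $\|\Delta_sg_j\|_{L^2}\le C\sqrt s$. By \eqref{eq:LZ}, time reversal and \eqref{eq:fourth},
\begin{align*}
\E\big[g_j(Y^j_0)(\Delta_tf_j)^2\big]&\le\tfrac12\E\big[(g_j(Y^j_0)+g_j(Y^j_t))M_t^2\big]\le\E\big[g_j(Y^j_0)M_t^2\big]+Ct^{3/2}\\
&\le2\int_0^t\E\big[g_j(Y^j_0)\gamma_j(Y^j_s)\big]\dd s+Ct^{3/2}\le2t\int g_j\gamma_j\dd\rho_j+Ct^{3/2},
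\end{align*}
with constants independent of $j$ and $t$. Put $f:=F\circ\Psi$, $\gamma:=\|\rmD F\|^2\circ\Psi$, and define $q_t$ by $q_t(Y_0):=\frac1{2t}\E[(\Delta_tf)^2\mid Y_0]$. For rational $t$ we obtain in the limit
\[
\int\hat\tau^2q_t\dd\nn\le\int\hat\tau^2\gamma\dd\nn+C\sqrt t,\qquad\|q_t\|_{L^2}^2\le\frac{\E(\Delta_tf)^4}{4t^2}\le3\Lip(F)^4.
\]
By the density of the squares, $\limsup_{\mathbb Q\ni t\downarrow0}\int gq_t\dd\nn\le\int g\gamma\dd\nn$ for every nonnegative $g\in L^2(\nn)$. The choice $g=1$ gives $f\in D(\cE)$, and then $\Gamma(f)\le\gamma$.
\end{proof}

\subsection{Short images are limits of Brownian motions}
\begin{proposition}
Property {\rm(d)} implies {\rm(c)}.
\end{proposition}
\begin{proof}
Let $(Z,\nn,\cE)$ and $\Psi$ be as in (d).

\step1{We can assume that $\Psi$ takes values in the set $\cK$ of Section \ref{subsec:finite}.} Indeed $T_R\circ\Psi$ is short by \eqref{eq:T-cyl}. The maps $T_R$ are $1$-Lipschitz and converge pointwise to the identity, so $T_R\mu_t\to\mu_t$ locally uniformly in $t$.

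\step2{For $\phi\in C^1_b(\R^d)$, the function $f:=\lin\phi\circ\Psi$ has no jumps:}
\begin{equation}\label{eq:nojump}
\lim_{t\downarrow0}t^{-1}\E(\Delta_tf)^4=0.
\end{equation}
Let $\gamma:=\lin{|\nabla\phi|^2}\circ\Psi$. Take a finite smooth partition of unity $(\chi_i)$ on the range of $f$, with $\chi_i$ supported in $[r_i-\eps,r_i+\eps]$. Since $(\Delta_tf)^2=\Delta_t(f-r_i)^2-2(f(Y_0)-r_i)\Delta_tf$, where $\chi_i(f(Y_0))\neq0$ we have
\[
(\Delta_tf)^4\le2\big(\Delta_t[(f-r_i)^2]\big)^2+8\eps^2(\Delta_tf)^2.
\]
We apply the shortness of $\Psi$ to $(\lin\phi-r_i)^2$ and to $\lin\phi$, with the test function $\chi_i(f)$, and we sum over $i$. This gives $\limsup_{t\downarrow0}\frac1{2t}\E(\Delta_tf)^4\le16\eps^2\int\gamma\dd\nn$, and $\eps$ is arbitrary.

\step3{A diffusion matrix in finitely many coordinates.} Let $(h_j)_{j\ge1}$ be a sequence of bounded Borel functions which is dense in $D(\cE)$, and fix $n\ge2$. The map
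\[
\Xi:=(\Psi,h_1,\dots,h_n):Z\to\R^k\times\R^n
\]
has components in $D(\cE)$ and takes values in the compact convex set $S:=\cK\times\prod_{j\le n}[-\|h_j\|_\infty,\|h_j\|_\infty]$. We write $\theta=(p,h)$ for the points of $\R^k\times\R^n$ and put $\nu:=\Xi_\sharp\nn$. Define measures $A_t$ on $S$, with values in the positive semidefinite matrices, by
\[
\int\chi\dd A_t:=\frac1{2t}\E\Big[\int_0^1\chi\big(\Xi(Y_0)+s\Delta_t\Xi\big)\dd s\ \Delta_t\Xi\otimes\Delta_t\Xi\Big].
\]
Their masses are bounded. Let $A$ be a weak limit along a sequence $t\downarrow0$, and let $A'$ be its upper left $k\times k$ block. We claim that
\begin{equation}\label{eq:A}
A_{k+j,k+j}(S)=\cE(h_j),\qquad\cE(u\circ\Xi)\le\int\nabla u\cdot\mathrm dA\,\nabla u\quad(u\in C^1),\qquad A'\le\sfg_p^{-1}\,\nu.
\end{equation}
The first relation is clear, and the second is Jensen's inequality along the segments. For the third, take $f,\gamma$ as in step (2) and a Lipschitz $\chi\ge0$. Replacing $\chi(\Xi(Y_0)+s\Delta_t\Xi)$ by $\chi(\Xi(Y_0))$ in $\int\chi\,\xi_\phi\cdot\mathrm dA'_t\,\xi_\phi$ produces an error of at most
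\[
\frac{\Lip(\chi)}{2t}\E\big[|\Delta_t\Xi|(\Delta_tf)^2\big]\le\Lip(\chi)\Big(\frac{\E|\Delta_t\Xi|^2}{2t}\Big)^{1/2}\Big(\frac{\E(\Delta_tf)^4}{2t}\Big)^{1/2},
\]
which vanishes by \eqref{eq:nojump}. Since $\chi\circ\Xi\in D(\cE)\cap L^\infty$, shortness yields $\xi_\phi\cdot A'\xi_\phi\le\lin{|\nabla\phi|^2}(p)\,\nu$. In particular $A'\ll\nu$. Letting $\phi$ vary in a countable set which is dense in $C^1(Q)$ and using \eqref{eq:dual}, we get the claim.

\step4{A smooth Riemannian metric.} Let $\Theta\subset\cO\times\R^n$ be a closed neighbourhood of $S$ of radius at most $1$, and put $\vartheta:=1/n$. Let $\kappa_\eta$ be a mollifier whose radius $\eta$ is smaller than the radius of the neighbourhood. Near $\Theta$ we define
\[
w:=\nu*\kappa_\eta+\eta,\qquad B:=A*\kappa_\eta+\eta\,(\sfg^{-1}\oplus\mathrm{Id}),\qquad G:=wB^{-1}.
\]
These are smooth, and $G$ is a Riemannian metric. We choose $\eta\le1/n$ so small that $\eta|\Theta|\le1/n$ and that the upper left block of $G^{-1}$ is at most $(1+\vartheta)\sfg^{-1}$ on $\Theta$. This is possible by \eqref{eq:A} and the continuity of $\sfg$. By duality $\sfg(\dot p)\le(1+\vartheta)G(\dot\theta)$ for every vector $\dot\theta=(\dot p,\dot h)$, and hence
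\[
G-(1-\vartheta)\sfg\ge\vartheta^2G>0\quad\text{on }\Theta.
\]

\step5{An isometric embedding in $\prbt$.} By Nash's theorem \cite[Theorem 2]{Nash}, a smooth closed Riemannian manifold admits a smooth isometric embedding in an arbitrarily small ball of $\R^q$, where $q$ depends only on its dimension. We extend $\frac q\vartheta(G-(1-\vartheta)\sfg)$ from $\Theta$ to a metric on a large torus, and obtain a smooth embedding $y:\Theta\to\R^q$ with
\[
|y|\le\frac1{3q},\qquad\frac\vartheta q\,|\mathrm dy|^2=G-(1-\vartheta)\sfg.
\]
Define
\[
\iota(\theta):=(1-\vartheta)\,p\dd x+\frac\vartheta q\sum_{i=1}^q\delta_{(R+1+i/q+y_i(\theta))e_1}.
\]
The atoms move in disjoint segments outside $Q$. By Lemma \ref{le:speed}, the $W_2$-speed of the image of any Lipschitz curve in $\Theta$ equals its $G$-speed. On $\iota(\Theta)$ each $y_i$ agrees with a function $\lin\phi$, so $\iota$ is injective and $\iota^{-1}$ is Lipschitz. Moreover $W_2(\iota(\theta),p)\le C\sqrt\vartheta$, with $C$ depending only on $R$ and $d$.

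\step6{Conclusion.} Put $c_n:=\int_\Theta w\dd\theta=1+\eta|\Theta|$ and $\mm_n:=c_n^{-1}\iota_\sharp(w\mathbf 1_\Theta\dd\theta)$. Let $K_n(z)$ be the law of $\iota(\Xi(z)+\zeta)$, with $\zeta\sim\kappa_\eta$. We check the assumptions of Lemma \ref{le:mosco} for the structures $(\prbt,\mm_n,\CE_{\mm_n})$, with the constants $1+1/n\ge c_n$.

Condition (K1) holds since $\nu*\kappa_\eta\le w$. If $F$ is a cylinder function, $u:=F\circ\iota$ is of class $C^1$ and $|\nabla u|_G\le\|\rmD F\|\circ\iota$ by step (5). We have $K_nF=\bar u\circ\Xi$, where $\bar u(\theta):=\int u(\theta+\zeta)\kappa_\eta(\zeta)\dd\zeta$. By \eqref{eq:A} and Jensen's inequality,
\[
\cE(K_nF)\le\int_\Theta\nabla u\cdot(A*\kappa_\eta)\nabla u\dd\theta\le\int_\Theta|\nabla u|_G^2\,w\dd\theta\le c_n\int\|\rmD F\|^2\dd\mm_n.
\]
Theorem \ref{thm:FSS} and the lower semicontinuity of $\cE$ now give (K2).

Fix $j$ and, for $n\ge j$, let $f_n:=\theta_{k+j}\circ\iota^{-1}$ on $\iota(\Theta)$. These functions are uniformly bounded, and $|f_n-h_j|\le1/n$ almost surely under $\nn\otimes K_n$. By step (5), Theorem \ref{thm:known}(3) applies with $g=|\nabla\theta_{k+j}|_G\circ\iota^{-1}$, so that
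\[
\CE_{\mm_n}(f_n)\le\int_\Theta B_{k+j,k+j}\dd\theta\le\cE(h_j)+1/n.
\]
Since the $h_j$ are dense in $D(\cE)$, (K3) holds.

Finally, the identity maps of $\prbt$ satisfy $\mathrm{id}\rightsquigarrow\Psi$, because $\vartheta$ and $\eta$ tend to $0$. Lemmas \ref{le:mosco} and \ref{le:tight} show that $\beta^{\mm_n}\to\mu$ in law.
\end{proof}

\subsection{Central forces}
By Theorem \ref{thm:criterion}, it remains to prove a statement which does not involve the dynamics.

\begin{proposition}\label{prop:central}
Let $\mm$ be a Borel probability measure on $\prbt$ and let $\delta\in(0,1)$. For every sufficiently large $N$ there are a central measure $\rho$ on $(\R^d)^N$ and a $(1+2\delta)$-Lipschitz map $K:\prbt\to\prob_2((\R^d)^N,\sfd_N)$ such that
\begin{equation}\label{eq:static}
\mm K\le e^{5\delta}\rho,\qquad(\mm\otimes K)\big\{(\mu,X):W_2(\sfe_N(X),\mu)>4\delta\big\}\le2\delta.
\end{equation}
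\end{proposition}
\begin{proof}
Most of the particles will form a sample of the measure $\nu_a$ of \eqref{eq:family}. The parameter $a$ will be stored in the positions of $J$ further particles, and $L$ more particles will give it the correct law.

\step1{The choices which do not depend on $N$.} Take $R$ such that $W_2(T_R\mu,\mu)\le\delta$ outside a set of $\mm$-measure $\delta$, and apply Lemma \ref{le:exponential}. Let $\zeta$ be a random vector with a smooth density supported in $\{|\zeta|\le r\}$, and let $w$ be the density of $\sfa(\mu)+\zeta$ when $\mu\sim\mm$ is independent of $\zeta$. It is continuous and supported in a cube $I^J$, with $I=[-A,A]$. By uniform approximation of $-\log(w+\eta)$ for a small $\eta>0$, we find a polynomial $V$ such that
\begin{equation}\label{eq:V}
w\le e^{-V}\text{ on }I^J,\qquad\int_{I^J}e^{-V}\dd a\le e^\delta.
\end{equation}

\step2{A Gibbs measure with labelled variables.} Set
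\[
L:=\lfloor N^{1/4}\rfloor,\qquad n:=N-J-L,\qquad D:=\lfloor L^{1/J}\rfloor-1.
\]
Since $\Lambda$ is smooth on $\R^J$, Jackson's theorem provides polynomials $\Lambda_N$ of degree at most $D$ whose uniform distance from $\Lambda$ on $I^J$ decays faster than any power of $D$. For large $N$ we thus have $n|\Lambda-\Lambda_N|\le\delta$ on $I^J$ and $\deg V\le D$. The polynomials of degree at most $D$ form a space of dimension at most $(D+1)^J\le L$, which is spanned by powers of linear forms. Therefore
\begin{equation}\label{eq:ridge}
V(a)+n\Lambda_N(a)=\sum_{l=1}^Lg_l(\ell_l\cdot a)
\end{equation}
for polynomials $g_l$ in one variable and vectors $\ell_l\in\R^J$, which we normalize so that $\|\ell_l\|_1\le1/2$.

Let $\gamma_s$ be the centered Gaussian density of variance $s^2$, and let $\tilde\gamma_s$ be its normalized restriction to $[-\sqrt s,\sqrt s]$, where $\sqrt s\le A/2$. On $\Omega:=Q^n\times I^J\times I^L$ we consider the functions
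\begin{align*}
\pi(x,a,b)&:=w(a)\prod_{i=1}^ne^{a\cdot\psi(x_i)-\Lambda(a)}\prod_{l=1}^L\tilde\gamma_s(b_l-\ell_l\cdot a),\\
e^{-h(x,a,b)}&:=\prod_{i=1}^ne^{a\cdot\psi(x_i)}\prod_{l=1}^Le^{-g_l(b_l)}\gamma_s(b_l-\ell_l\cdot a).
\end{align*}
The first one is a probability density. Let $s\downarrow0$ with $N$ fixed. By \eqref{eq:V} and \eqref{eq:ridge},
\[
\pi\le(1+o(1))\,e^\delta e^{-h}\ \text{ uniformly on }\Omega,\qquad\int_\Omega e^{-h}\to\int_{I^J}e^{n(\Lambda-\Lambda_N)-V}\dd a\le e^{2\delta}.
\]
We can therefore fix $s$ such that
\begin{equation}\label{eq:labelled}
\pi\le e^{4\delta}\,\frac{e^{-h}}{\int_\Omega e^{-h}}.
\end{equation}

Write $y:=(a,b)\in I^{J+L}$. The quadratic form $\sum_l(b_l-\ell_l\cdot a)^2$ contains no products $b_lb_{l'}$ with $l\neq l'$, and $2y_jy_l=y_j^2+y_l^2-(y_j-y_l)^2$. Hence, for suitable polynomials $h_j$ and constants $c_{jl}$,
\begin{equation}\label{eq:h}
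h(x,y)=-\sum_{i=1}^n\sum_{j=1}^Jy_j\psi_j(x_i)+\sum_{j=1}^{J+L}h_j(y_j)+\sum_{j=1}^J\sum_{l=j+1}^{J+L}c_{jl}(y_j-y_l)^2.
\end{equation}

\step3{Separation of the distances.} Let $R_1:=\max_{j\le J}|z_j|$ and $\tau:=2R_1+4r_0$. We add the points
\[
z_{J+l}:=\tau(L+l)e_1,\qquad l=1,\dots,L,
\]
and put $r_{jl}:=|z_j-z_l|$ for $0\le j<l\le J+L$. These distances are of three kinds:
\begin{itemize}
\item if $l\le J$, then $r_{jl}\le2R_1$;
\item if $j>J$, then $\tau\le r_{jl}\le\tau(L-1)$;
\item if $j\le J$, then $r_{j,J+l}=\tau(L+l)-z_j^1+o(1)$ as $N\to\infty$, uniformly in $l$.
\end{itemize}
Together with Lemma \ref{le:exponential}(1), this shows that for large $N$ the \emph{windows} $\mathcal W_{jl}:=[r_{jl}-r_0,r_{jl}+r_0]$ are disjoint from $[0,r_0]$, and that a window with $j\le J$ meets no other window. Furthermore $\omega_{jl}:=(z_j^1-z_l^1)/r_{jl}\ne0$.

For small $\eps\in(0,1)$ consider the disjoint compact sets
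\[
D_0:=Q,\qquad D_j:=z_j+\big(\eps I\times\eps^2I^{d-1}\big),\quad1\le j\le J+L,
\]
whose union we denote by $\mathbf D$. We write the points of $D_j$ as $X_j=z_j+(\eps y_j,\eps^2y_j')$. The distance between two points of the same $D_j$ lies in $[0,r_0]$, and the distance between a point of $D_j$ and a point of $D_l$ lies in $\mathcal W_{jl}$. Let $\cG\subset\mathbf D^N$ be the set of the configurations with exactly one particle in each $D_j$, $j\ge1$. It is the disjoint union of $N!/n!$ permuted copies of $Q^n\times\prod_{j\ge1}D_j$.

\step4{A central Hamiltonian which reproduces $h$ on $\cG$.} We choose $U\in C^\infty_c(\R^d)$ and $v\in C^\infty_c((0,\infty))$ such that
\[
U(x)=\begin{cases}-\eps^{-1}\sum_{j=1}^J|x-z_j|^{2m}&\text{on }Q,\\ h_j\big((x^1-z_j^1)/\eps\big)&\text{on }D_j,\ j\ge1,\end{cases}
\]
\[
v(t)=\begin{cases}\eps^{-1}t^{2m}&\text{on }\mathcal W_{0j},\ 1\le j\le J,\\ c_{jl}\,(t-r_{jl})^2/(\eps\omega_{jl})^2&\text{on }\mathcal W_{jl},\ 1\le j\le J,\ j<l,\\ 0&\text{on $[0,r_0]$ and on the other windows.}\end{cases}
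\]
These prescriptions are compatible by step (3). Let $H$ be the corresponding Hamiltonian \eqref{eq:central}. For $x\in Q$, $X_j\in D_j$ and $X_l\in D_l$, as $\eps\downarrow0$,
\begin{align*}
\eps^{-1}|x-X_j|^{2m}&=\eps^{-1}|x-z_j|^{2m}-y_j\psi_j(x)+O(\eps)&&(1\le j\le J),\\
|X_j-X_l|&=r_{jl}+\eps\,\omega_{jl}(y_j-y_l)+O(\eps^2)&&(1\le j<l).
\end{align*}
The terms of order $\eps^{-1}$ cancel with $U$, and comparing with \eqref{eq:h} we find $H=h(x,y)+O(\eps)$ uniformly on each copy of $Q^n\times\prod_jD_j$. As $N$ and $s$ are already fixed, we can choose $\eps$ so that $|H-h|\le\delta/4$ on $\cG$.

\step5{Confinement to $\cG$.} Let $n_j$ be the number of particles in $D_j$. On $\mathbf D^N$ we have $n_j=N-\sum_{l\neq j}n_l$, the sum including $l=0$. Hence
\[
\sum_{j\ge1}(n_j-1)^2=J+L+(N-2)\sum_{j\ge1}n_j-\sum_{j\ge1}n_0n_j-2\sum_{1\le j<l}n_jn_l.
\]
Up to the constant $J+L$, the right-hand side is the restriction to $\mathbf D^N$ of a Hamiltonian $H'$ of the form \eqref{eq:central} with smooth compactly supported potentials. Its external potential is $0$ on $Q$ and $N-2$ on the other $D_j$. Its pair potential is $0$ on $[0,r_0]$, $-1$ on the windows $\mathcal W_{0j}$, and $-2$ on the remaining windows. Thus $H'$ attains its minimum over $\mathbf D^N$ exactly on $\cG$.

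Let $\chi\ge0$ be a smooth function on $\R^d$ which vanishes exactly on $\mathbf D$ and equals $|x|^2$ outside a compact set. The probability measure
\[
\rho\propto\exp\Big(-H-\lambda_1H'-\lambda_2\sum_{i=1}^N\chi(X_i)\Big)\dd X
\]
is central, and its restriction to $\cG$ is proportional to $e^{-H}$. By dominated convergence, $\rho(\cG)\to1$ if first $\lambda_2\to\infty$ and then $\lambda_1\to\infty$. We fix them so that $\rho(\cG)\ge e^{-\delta/2}$.

\step6{The kernel.} Given $\mu$, we draw $\zeta$ and set $a:=\sfa(\mu)+\zeta$. We then draw independently $x_1,\dots,x_n$ with law $\nu_a$, the differences $b_l-\ell_l\cdot a$ with density $\tilde\gamma_s$, and the $y_j'$ uniformly in $I^{d-1}$. With $y=(a,b)$, this determines one point in each $D_j$, $j\ge1$. Let $K(\mu)$ be the law of the resulting $N$ points, listed in a uniformly random order.

If $\mu\sim\mm$, the vector $(x,a,b)$ has density $\pi$. By \eqref{eq:labelled}, steps (4) and (5), and the symmetry of $\rho$,
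\[
\mm K\le e^{4\delta}e^{\delta/2}\rho(\cG)^{-1}\rho\le e^{5\delta}\rho.
\]
To couple $K(\mu)$ and $K(\mu')$, we use the same $\zeta$, the same differences $b_l-\ell_l\cdot a$, the same $y'$ and the same order, and we couple the $x_i$ optimally. By Lemma \ref{le:exponential}(2),
\[
W_2^2(K(\mu),K(\mu'))\le\Big((1+\delta)^2+\frac{1+L}N\Lip(\sfa)^2\Big)W_2^2(\mu,\mu').
\]
So $K$ is $(1+2\delta)$-Lipschitz for large $N$.

Finally, the $J+L$ auxiliary particles are at distance $O(L)$ from $Q$, whence
\[
W_2^2\big(\sfe_N(X),\sfe_n(x)\big)=O(L^3/N)=O(N^{-1/4}).
\]
The law of large numbers is uniform over the probability measures on $Q$, so for large $N$ we have $W_2(\sfe_n(x),\nu_a)\le\delta$ with probability at least $1-\delta$. Since $W_2(\nu_a,T_R\mu)\le\delta$, our choice of $R$ gives the second estimate in \eqref{eq:static}.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:main}]
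Apply Proposition \ref{prop:central} with $\delta=\delta_N$ decreasing to $0$ sufficiently slowly. By Theorem \ref{thm:criterion}, every $\beta^\mm$ satisfies (b). A diagonal argument then gives (c)$\Rightarrow$(b).
\end{proof}

\section{Extremality of the Cheeger energy}\label{sec:extremal}
We call \emph{particle limit} any process which satisfies the conditions of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:fastest}
Let $\mu$ be a particle limit, let $\mm$ be the law of $\mu_0$, and let $\alpha>0$. For every $F\in L^2(\mm)$ we have
\begin{gather}
\lim_{t\downarrow0}\frac1{2t}\E\big(F(\mu_t)-F(\mu_0)\big)^2\le\CE_\mm(F),\label{eq:loss}\\
\int_0^\infty e^{-\alpha t}\,\E\big[F(\mu_0)F(\mu_t)\big]\dd t\ge\int_0^\infty e^{-\alpha t}\,\E\big[F(\beta^\mm_0)F(\beta^\mm_t)\big]\dd t.\label{eq:correlation}
\end{gather}
Equality holds in \eqref{eq:correlation} for every $F$ if and only if $\mu$ has the law of $\beta^\mm$.
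\end{theorem}
\begin{proof}
Represent $\mu$ as in (d). The map $\Psi^*F:=F\circ\Psi$ is a multiplicative linear isometry from $L^2(\mm)$ to $L^2(\nn)$. For cylinder functions, shortness gives $\cE(\Psi^*F)\le\int\|\rmD F\|^2\dd\mm$. By Theorem \ref{thm:FSS} and lower semicontinuity, $\cE(\Psi^*F)\le\CE_\mm(F)$ for every $F$, which is \eqref{eq:loss}.

Let $R_\alpha$ and $R^\mm_\alpha$ be the resolvents of $\cE$ and $\CE_\mm$. The left-hand side of \eqref{eq:correlation} equals
\[
\langle\Psi^*F,R_\alpha\Psi^*F\rangle=\max_u\big\{2\langle u,\Psi^*F\rangle-\alpha\|u\|^2-\cE(u)\big\},
\]
and the only maximizer is $R_\alpha\Psi^*F$. The choice $u=\Psi^*R^\mm_\alpha F$ gives at least $\langle F,R^\mm_\alpha F\rangle$, which proves \eqref{eq:correlation}. If equality holds for every $F$, then $R_\alpha\Psi^*=\Psi^*R^\mm_\alpha$. By the functional calculus $\Psi^*$ intertwines the two semigroups, and \eqref{eq:fdd} shows that the laws agree.
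\end{proof}

Recall from \cite[Section 5.1]{FSS} that Otto's energy \eqref{eq:otto} is closable exactly when it agrees with $\CE_\mm$ on cylinder functions. Since $\beta^\mm$ is a particle limit with equality in \eqref{eq:loss}, we obtain a microscopic meaning of this property.

\begin{corollary}
Otto's energy is closable in $L^2(\mm)$ if and only if some particle limit $\mu$ with $\mu_0\sim\mm$ retains the whole noise of the particles, in the sense that
\[
\lim_{t\downarrow0}\frac1{2t}\E\big(F(\mu_t)-F(\mu_0)\big)^2=\int\|\rmD F\|^2\dd\mm\quad\text{for every cylinder function }F.
\]
\end{corollary}

\subsection{Examples}
\subsubsection*{Markov processes} Taking $Z=\prbt$ and $\Psi$ the identity, we see that every continuous stationary reversible Markov process on $\prbt$ with $\Gamma(F)\le\|\rmD F\|^2$ on cylinder functions is a particle limit. Cylinder functions need not be dense in the domain of its form.

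\subsubsection*{Hidden variables} A particle limit need not be Markovian. Suppose that $\CE_\mm\not\equiv0$ on its domain, and toss a coin to decide whether to run $\beta^\mm$ or to stay at $\beta^\mm_0$ forever. This process satisfies (d) with $Z=\prbt\times\{0,1\}$, and its past reveals the outcome of the toss.

\subsubsection*{Lipschitz images} By Theorem \ref{thm:known}(1), every $1$-Lipschitz map from a Hilbertian space to $\prbt$ is short. For instance, take $Z=L^2([0,1];\R^d)$ with the law of the Brownian bridge, and let $\Psi(u)$ be the image of the Lebesgue measure under $u$. Then $Y$ is the stationary solution of the stochastic heat equation $\partial_tu=\partial_s^2u+\sqrt2\,\xi$ with Dirichlet conditions. The occupation measure of this random string is therefore a limit of identical particles with central forces.

\section{Extension to closed Riemannian manifolds}\label{sec:manifolds}
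Let $\M$ be a smooth closed connected Riemannian manifold with heat semigroup $\sfh_\eps$. We endow $\M^N$ with $\sfd_N^2(x,y):=\frac1N\sum_i\sfd_\M^2(x_i,y_i)$. The spaces $\M^N$ and $\prob_2(\M)$ are Hilbertian for every measure \cite[Corollary 2.25, Theorem 6.2]{FSS}, so $\mu^\rho$ and $\beta^\mm$ are defined as before. For a probability measure $\mm$ on one of these spaces, let
\[
\lambda(\mm):=\inf\big\{\CE_\mm(f):\Var_\mm(f)=1\big\}\in[0,+\infty]
\]
be its spectral gap.

\begin{theorem}\label{thm:manifold}
Let $\mm$ be any Borel probability measure on $\prob_2(\M)$, and define $\rho_N$ by \eqref{eq:finetti} with $\eps_N\to0$.
\begin{enumerate}[\rm(1)]
\item $\mu^{\rho_N}$ converges to $\beta^\mm$ in law in $C([0,\infty);\prob_2(\M))$.
\item If $\eps_N\log N\to\infty$, then $\lambda(\rho_N)\to\lambda(\mm)$.
\item Every sequence $\rho_N'$ with $(\sfe_N)_\sharp\rho_N'\to\mm$ narrowly satisfies $\limsup_N\lambda(\rho_N')\le\lambda(\mm)$.
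\end{enumerate}
\end{theorem}
\begin{proof}
The proof of Theorem \ref{thm:criterion} uses only Section \ref{sec:abstract} and the fact that $\sfe_N$ is $1$-Lipschitz, so it applies to $\M$. If the Ricci curvature is at least $-\kappa$, with $\kappa\ge0$, then $\sfh_\eps$ is $e^{\kappa\eps}$-Lipschitz for $W_2$ \cite{vRS05}. Claim (1) thus follows as Theorem \ref{thm:finetti}, with $c_N=e^{\kappa\eps_N}$.

For (3), we test the spectral gap of $\rho_N'$ with $F\circ\sfe_N$, where $F$ is Lipschitz and $\Var_\mm(F)>0$. By \eqref{eq:recovery}, $\limsup_N\lambda(\rho_N')\le\int(\lip F)^2\dd\mm/\Var_\mm(F)$. The infimum of the right-hand side is $\lambda(\mm)$ by \eqref{eq:CE}.

It remains to prove the lower bound in (2), and we can assume $\lambda(\mm)>0$. By the Gaussian bounds for the heat kernel, for $\eps\le1$ the density of $\sfh_\eps\mu$ lies between $e^{-C/\eps}$ and $e^{C/\eps}$, uniformly in $\mu$. Increasing $C$, we deduce that $\sfh_\eps\mu$, and by tensorization all its powers, satisfy the Poincar\'e inequality with constant $e^{C/\eps}$ for the usual product metric. With $K_N(\mu)=(\sfh_{\eps_N}\mu)^{\otimes N}$ and $f$ smooth, Lemma \ref{le:kernel} gives
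\[
\Var_{\rho_N}(f)=\int\Var_{K_N(\mu)}(f)\dd\mm(\mu)+\Var_\mm(K_Nf)\le\Big(\frac{e^{C/\eps_N}}N+\frac{c_N^3}{\lambda(\mm)}\Big)\CE_{\rho_N}(f).
\]
The first term in the bracket tends to $0$, and smooth functions are dense in the domain of $\CE_{\rho_N}$.
\end{proof}

In the original time scale of \eqref{eq:langevin}, the relaxation time of the smoothed de Finetti system in (2) is therefore $(1+o(1))N/\lambda(\mm)$ when $0<\lambda(\mm)<\infty$. No reversible system with the same macroscopic equilibrium is asymptotically faster.

Sturm \cite{Sturm24} defines the Wasserstein diffusion on $\M$ by relaxing one half of Otto's energy with respect to the entropic measure $\mathbb P$, of any positive parameter. By \cite[Theorem 6.2, Remark 6.3]{FSS} the resulting form is $\frac12\CE_{\mathbb P}$, so that Theorem \ref{thm:manifold} has the following consequence.

\begin{corollary}
On every closed connected Riemannian manifold, the stationary Wasserstein diffusion of \cite{Sturm24} is the limit in law of $\frac1N\sum_i\delta_{X^i_{Nt/2}}$. Here $X$ is the stationary solution of the smooth system \eqref{eq:langevin} on $\M^N$ with equilibrium law $\int(\sfh_{\eps_N}\mu)^{\otimes N}\dd\mathbb P(\mu)$, and $(\eps_N)$ is any positive sequence tending to $0$.
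\end{corollary}

\end{document}
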